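# ON THE SINGULARITIES OF MODULI OF STABLE BUNDLES IN DIMENSION AT LEAST FOUR

Claude

*Autonomous unpublished manuscript*

**Summary.** Let $X$ be a smooth complex polarized projective variety of dimension $n$. Write $\mathcal M_X(r)$ for the moduli scheme of slope stable rank-$r$ vector bundles on $X$, with arbitrary Chern classes.

1) If $n\ge4$ and $r\ge n$, every singularity defined over $\overline{\mathbb Q}$ occurs on $\mathcal M_X(r)$, with its scheme structure, up to a smooth factor.

2) If $n\ge5$ is odd, the same holds for $r=n-1$, and the bundles can be taken symplectic.

Thus every such singularity occurs for stable rank-$4$ bundles on $\mathbb P^4$ and on $\mathbb P^5$. Statement 1) is false for some threefolds.

&nbsp;

Singular points on moduli spaces of stable bundles over projective spaces were first found one family at a time. Ancona and Ottaviani obtained them among the symplectic rank-$4$ instantons on $\mathbb P^5$ [AO1], and Miró-Roig in rank $3$ on $\mathbb P^3$ [MR]. Examples of rank $2$ on $\mathbb P^3$ are due to Maggesi and to Ancona and Ottaviani (see [AO2]). This leaves the question of *which* singularities occur.

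Two germs of complex schemes have the same *type* if their completed local rings become isomorphic after adjoining power series variables. By [A], this is the equivalence generated by smooth morphisms. Following Vakil [V], we say that a scheme satisfies *Murphy's law* if it exhibits the type of every germ $(Y_{\mathbb C},y)$, where $Y$ is of finite type over $\overline{\mathbb Q}$ and $y\in Y(\mathbb C)$. If the polarized variety $X$ is defined over $\overline{\mathbb Q}$, no other type can appear on $\mathcal M_X(r)$.

Vakil proved the law for stable sheaves, but his examples are torsion-free of rank one and not locally free. Payne [P] and Nødland [N] proved it for toric vector bundles. There only equivariant deformations are allowed, and the base variety varies with the singularity.

Here we prove the law for stable vector bundles, with both the variety and the rank fixed in advance. It holds on every $X$ of dimension $n\ge4$ in every rank $r\ge n$ (Main Theorem I), and also in rank $n-1$ when $n$ is odd (Main Theorem II). For $X=\mathbb P^n$ this determines all the singularity types in these ranks. It includes rank $4$ on $\mathbb P^5$, the case of the examples in [AO1].

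In §1 we encode a plane configuration in a sheaf supported in codimension two. As in [V], the source of the singularities is Mnëv's theorem. In §2 and §3 we turn an arbitrary sheaf into a stable bundle of low rank without changing the type of its deformation space. The operations used are classical: syzygies, quotients by general sections, and the symplectic reduction that defines the generalized null correlation bundles of [E]. The comparison of deformations under syzygies is close to the one made by Fantechi and Miró-Roig [FMR].

On $\mathbb P^3$ we obtain less. Every singularity of the deformation space of a coherent sheaf already occurs for stable rank-$2$ bundles, but we do not decide whether Murphy's law holds there. Nor do we reach rank $n-1$ for even $n$.

## § 1

Throughout, $X$ is connected of dimension $n\ge3$. We choose a very ample multiple $\mathcal O(1)$ of the polarization, large enough that, by the theorems of Serre and Kodaira,

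$$H^i(\mathcal O(m))=0\quad\text{if } m>0,\ i>0,\quad\text{or if } m<0,\ i<n. \tag{1.1}$$

The letter $A$ denotes a local artinian $\mathbb C$-algebra with maximal ideal $\mathfrak m$ and residue field $\mathbb C$. Deformations are flat over $A$.

A morphism $\Phi\to\Psi$ of deformation problems is *smooth* if it has the following property. Given a surjection $A'\to A$, an object of $\Phi$ over $A$ and a lifting of its image to $A'$, the object has a lifting which induces the given one. It suffices to treat kernels of length one.

All the problems below have hulls [S]. We write $\Phi\sim\Psi$ if the hulls have the same type; this is the case when there is a smooth morphism $\Phi\to\Psi$. We use three standard facts.

* A morphism which is surjective on tangent spaces and injective on obstruction spaces is smooth [FM]. If the source is unobstructed, surjectivity on tangent spaces is enough, and the target is then unobstructed too. We call this *the smoothness criterion*.
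* Line bundles on $X$ are unobstructed, because the Picard scheme is smooth.
* If $E$ is a stable bundle of rank $r$, the hull of $\operatorname{Def}E$ is the completed local ring of $\mathcal M_X(r)$ at $[E]$ [HL, Theorem 4.5.1].

**Lemma 1.** *Let $0\to K\to V\to B\to0$ be an exact sequence of coherent sheaves with $V$ unobstructed, and let $\Phi$ be the problem of deforming the whole sequence.*

*(i) If $\operatorname{Ext}^2(B,V)\to\operatorname{Ext}^2(V,V)$ is injective, then $\Phi\to\operatorname{Def}K$ is smooth.*

*(ii) If $\operatorname{Ext}^1(V,B)=0$, then $\Phi\to\operatorname{Def}B$ is smooth.*

*Proof.* Let $A'\to A$ have kernel of length one. Take a deformation of the sequence over $A$, and choose a lifting $V'$ of $V_A$.

(i) Let $K'$ lift $K_A$. The obstruction to extending $K_A\to V_A$ to a map $K'\to V'$ lies in $\operatorname{Ext}^1(K,V)$. The liftings $V'$ form a torsor under $\operatorname{Ext}^1(V,V)$. Changing $V'$ by $\eta$ changes the obstruction, up to sign, by the restriction of $\eta$ to $K$. The hypothesis says that the restriction $\operatorname{Ext}^1(V,V)\to\operatorname{Ext}^1(K,V)$ is onto, so the map extends for a suitable $V'$. The extension is injective modulo the maximal ideal, hence injective with flat cokernel.

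(ii) Let $B'$ lift $B_A$. The obstruction to extending $V_A\to B_A$ lies in $\operatorname{Ext}^1(V,B)=0$. Any extension is surjective with flat kernel. ∎

By a *configuration* we mean finitely many distinct marked points and distinct marked lines in $\mathbb P^2$, such that any two marked lines meet in a marked point and each marked line contains at least three marked points. Its *incidence scheme* parametrizes the systems of points and lines which satisfy the same incidences.

**Theorem 2** (Mnëv–Sturmfels universality, [LV, Theorem 1.3 and §2.1]). *Every germ $(Y_{\mathbb C},y)$ with $Y$ of finite type over $\overline{\mathbb Q}$ has the type of the incidence scheme of some configuration, at that configuration.*

In [LV] one finds a smooth morphism from a pointed incidence scheme to any given pointed scheme of finite type over $\mathbb Z$. Our form follows by regarding a model of $Y$ over a number field as a scheme over $\mathbb Q$, and changing base to $\mathbb C$. Four of the points are fixed in [LV]; freeing them adds a smooth factor $PGL(3)$.

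For the rest of this section we assume $n\ge4$, and we fix a singularity type and a configuration realizing it. Marked points lying on no marked line contribute a smooth factor, so we discard them. We may also assume that the marked lines are not all concurrent. Otherwise the incidence scheme is smooth, and we can use a complete quadrangle with its diagonal points instead.

Let $P_1,\dots,P_c$ be the marked points, and let $\mathcal T$ be the set of triples $\tau=\{i,j,k\}$ of indices of three points on a marked line. Embed $\mathbb P^2$ as a plane in the linear system $|\mathcal O(1)|=\mathbb P^N$. Let $\mathcal C$ be the problem of deforming the $P_j$ in $\mathbb P^N$ so that the triples of $\mathcal T$ stay collinear.

Then $\mathcal C$ has the chosen type. Indeed, an object of $\mathcal C$ determines a deformation of each marked line. Two of these, meeting at a marked point $o$, span a plane over $A$. A marked line not through $o$ meets them in two distinct marked points, so it lies in this plane. A marked line through $o$ meets a line of the previous kind in a second marked point, so it lies in the plane too. Hence $\mathcal C$ is the product of the germ of the incidence scheme with a germ of the Grassmannian of planes.

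Now move the configuration by a general projectivity of $\mathbb P^N$. By Bertini's theorem, the $P_j$ become distinct smooth irreducible divisors $H_j\subset X$. For each $\tau=\{i,j,k\}\in\mathcal T$, the pencil containing $H_i,H_j,H_k$ has a smooth base locus $B_\tau$ of codimension $2$.

Choose pairwise disjoint finite sets $\Sigma_\tau\subset B_\tau$ such that

$$\text{no nonzero section of }\mathcal O_{B_\tau}(1)\text{ vanishes on }\Sigma_\tau. \tag{1.2}$$

Put $\Sigma=\bigcup_\tau\Sigma_\tau$ and $\Sigma_j=\bigcup_{\tau\ni j}\Sigma_\tau$. Fix $e\ge2$ such that each $\mathcal I_{\Sigma_j}(e)$ is globally generated and has $H^1=0$. Let $G_j$ be a general divisor in $|\mathcal I_{\Sigma_j}(e)|$, and set $V_j=H_j\cap G_j$. Then:

* $V_j$ is smooth of codimension $2$;
* $V_j\cap\Sigma=\Sigma_j$, so each point of $\Sigma$ lies on exactly three of the $V_j$;
* $V_j\cap V_k$ has codimension $4$ in $X$ for $j\ne k$.

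The last property is where $n\ge4$ is essential: on a threefold, the points of $\Sigma$ would be improper intersections. We define a sheaf $K$ by

$$0\to K\to\mathcal A=\bigoplus_j\mathcal O_{V_j}\xrightarrow{\ \rho\ }\mathcal O_\Sigma\to0, \tag{1.3}$$

where $\rho$ is the sum of the restriction maps $\mathcal O_{V_j}\to\mathcal O_{\Sigma_j}\subset\mathcal O_\Sigma$.

**Lemma 3.** *We have $\operatorname{Ext}^1(\mathcal A,\mathcal A)=\bigoplus_j\operatorname{Ext}^1(\mathcal O_{V_j},\mathcal O_{V_j})$, and the map $\operatorname{Ext}^2(\mathcal O_\Sigma,\mathcal A)\to\operatorname{Ext}^2(\mathcal A,\mathcal A)$ is injective.*

*Proof.* Fix $k$, and let $R$ be a coherent sheaf supported on $\bigcup_{j\ne k}V_j$. Its support meets the smooth variety $V_k$ in codimension at least $2$ in $V_k$. Hence $\mathcal O_{V_k}$ has depth at least $2$ with respect to the annihilator of $R$. So $\mathcal Ext^i(R,\mathcal O_{V_k})=0$ for $i=0,1$, and $\operatorname{Ext}^1(R,\mathcal O_{V_k})=0$.

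Taking $R=\mathcal O_{V_j}$ gives the first assertion. For the second, the map $\bigoplus_{j\ne k}\mathcal O_{V_j}\to\mathcal O_\Sigma$ is still surjective, and we take for $R$ its kernel. We find that $\operatorname{Ext}^2(\mathcal O_\Sigma,\mathcal O_{V_k})$ injects into $\bigoplus_{j\ne k}\operatorname{Ext}^2(\mathcal O_{V_j},\mathcal O_{V_k})$. ∎

**Lemma 4.** *Let $\mathcal S$ be the problem of choosing, for each $j$, a deformation $M_j$ of the line bundle $\mathcal O_X$ and deformations $H_{j,A},G_{j,A}$ of the divisors $H_j,G_j$. Put $V_{j,A}=H_{j,A}\cap G_{j,A}$. The morphism $\mathcal S\to\operatorname{Def}\mathcal A$ given by $\bigoplus_jM_j|_{V_{j,A}}$ is smooth, and $\mathcal A$ is unobstructed.*

*Proof.* The problem $\mathcal S$ is unobstructed: line bundles lift, and then the equations of the divisors lift by (1.1). By Lemma 3, it remains to check surjectivity on tangent spaces for a single $V=H\cap G$. There is an exact sequence

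$$0\to H^1(\mathcal O_V)\to\operatorname{Ext}^1(\mathcal O_V,\mathcal O_V)\to H^0(N_V)=H^0(\mathcal O_V(1))\oplus H^0(\mathcal O_V(e)).$$

The Koszul resolution and (1.1) give $H^2(\mathcal I_V)=0$, since $n\ge4$. So $H^1(\mathcal O_X)\to H^1(\mathcal O_V)$ is onto.

By (1.1) we also have $H^1(\mathcal O_H(1-e))=H^1(\mathcal O_G(e-1))=0$. Hence $H^0(\mathcal O_H(1))\to H^0(\mathcal O_V(1))$ and $H^0(\mathcal O_G(e))\to H^0(\mathcal O_V(e))$ are onto. ∎

**Lemma 5.** *Let $\tau=\{i,j,k\}\in\mathcal T$, and let $H_{i,A},H_{j,A},H_{k,A}$ be deformations of the three divisors. Suppose that each point of $\Sigma_\tau$ lifts to an $A$-point lying on all three. Then they are defined by sections $h_i,h_j,h_k$ of one line bundle, with $h_k\in Ah_i+Ah_j$.*

*Proof.* Let $h_i,h_j,h_k$ be equations of the divisors, sections of line bundles $L_i,L_j,L_k$. The scheme $B_A=H_{i,A}\cap H_{j,A}$ is smooth over $A$, with special fibre $B_\tau$.

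The section $h_k|_{B_A}$ vanishes modulo $\mathfrak m$. If it vanishes modulo $\mathfrak m^s$, it has a class in $H^0(\mathcal O_{B_\tau}(1))\otimes\mathfrak m^s/\mathfrak m^{s+1}$. This class vanishes on $\Sigma_\tau$, so it is zero by (1.2). By induction, $h_k|_{B_A}=0$.

The sheaf $L_k\otimes L_i^{-1}\otimes L_j^{-1}$ is filtered by copies of $\mathcal O(-1)$, so its $H^1$ vanishes. The Koszul resolution of $B_A$ now gives $h_k=uh_i+vh_j$, with $u\in H^0(L_k\otimes L_i^{-1})$ and $v\in H^0(L_k\otimes L_j^{-1})$. Modulo $\mathfrak m$, both $u$ and $v$ are nonzero constants, because $H_i,H_j,H_k$ are distinct. They therefore identify $L_i$ and $L_j$ with $L_k$. ∎

**Proposition 6.** $\operatorname{Def}K\sim\mathcal C$.

*Proof.* Let $\Phi$ be the problem of deforming (1.3). By Lemmas 1(i), 3 and 4, the morphism $\Phi\to\operatorname{Def}K$ is smooth.

An object of $\Phi_1$ will consist of an object of $\mathcal S$, liftings $p_A$ of the points $p\in\Sigma$, and a lifting

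$$\rho_A:\bigoplus_jM_j|_{V_{j,A}}\to\bigoplus_p\mathcal O_{p_A}$$

of $\rho$. Moving the points gives a smooth morphism to $\operatorname{Def}\mathcal O_\Sigma$, by the smoothness criterion. Together with Lemma 4, this shows that $\Phi_1\to\Phi$ is smooth.

The component $M_j|_{V_{j,A}}\to\mathcal O_{p_A}$ of $\rho_A$ is zero if $p\notin\Sigma_j$, since the supports are disjoint. If $p\in\Sigma_j$, it is surjective. This forces $p_A\in V_{j,A}$, and the component is then just a trivialization of $p_A^*M_j$. Line bundles and such trivializations always lift. So $\Phi_1$ is smooth over

$$\Phi_2=\{(H_{j,A},G_{j,A},p_A)\ :\ p_A\in H_{j,A}\cap G_{j,A}\text{ for }p\in\Sigma_j\}.$$

Given liftings of the points and of the line bundle $\mathcal O(G_{j,A})$, the equation of $G_{j,A}$ lifts to one vanishing at the lifted points of $\Sigma_j$, because $H^1(\mathcal I_{\Sigma_j}(e))=0$. So $\Phi_2$ is smooth over

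$$\Phi_3=\{(H_{j,A},p_A)\ :\ p_A\in H_{j,A}\text{ for }p\in\Sigma_j\}.$$

Let $\Phi_4$ consist of the systems $(H_{j,A})$ which satisfy the conclusion of Lemma 5 for every $\tau$. That lemma gives a morphism $\Phi_3\to\Phi_4$. It is smooth: over an object of $\Phi_4$, the $p_A$ with $p\in\Sigma_\tau$ are arbitrary liftings of $p$ to the smooth $A$-scheme $B_A$.

Any two indices are joined by a chain of triples in $\mathcal T$. Hence all the divisors in an object of $\Phi_4$ belong to a single deformation $L_A$ of $\mathcal O(1)$. By (1.1), $H^0(L_A)$ is free and commutes with base change. Choosing a basis of it over the hull of $\operatorname{Def}\mathcal O(1)$ identifies the functor $\Phi_4$ with $\operatorname{Def}\mathcal O(1)\times\mathcal C$. The first factor is smooth, and the proposition follows. ∎

## § 2

We now pass from sheaves to stable bundles. The lemmas of this section need only $n\ge3$.

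**Lemma 7.** *For every coherent sheaf $B$ there are vector bundles $F$ of arbitrarily large rank with $\operatorname{Def}F\sim\operatorname{Def}B$.*

*Proof.* Choose $a_0$ such that $B(a_0)$ is globally generated and

$$H^1(B(a))=H^{n-2}(B\otimes\omega_X(a))=0\qquad\text{for all }a\ge a_0.$$

Take generating sections of $B(a_0)$. Replace each of them by its products with $n+1$ sections of powers of $\mathcal O(1)$ having no common zero, all the degrees used being different. This gives a surjection

$$V=\bigoplus_i\mathcal O(-a_i)\to B$$

with distinct $a_i\ge a_0$.

By (1.1), $\operatorname{Ext}^1(V,V)=\bigoplus_iH^1(\mathcal O_X)$, so $V$ is unobstructed by the smoothness criterion. Also $\operatorname{Ext}^1(V,B)=0$, and $\operatorname{Ext}^2(B,V)=0$ by Serre duality. By Lemma 1, the kernel $B_1$ satisfies $\operatorname{Def}B_1\sim\operatorname{Def}B$.

After $n$ such steps the kernel is locally free. In the last step we may add further summands to $V$, of new large degrees and mapping to zero. This makes the rank as large as we wish. ∎

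The next two lemmas are needed in two settings, which we treat together. In the *linear case*, $F$ is a vector bundle. In the *symplectic case*, $F$ also carries a nondegenerate alternating form with values in a line bundle $D$. We write $\operatorname{Def}^sF$ for the deformations of $F$ together with its form, $D$ being kept fixed.

Assume $\operatorname{rk}F>n$. For $a\gg0$ the bundle $F(a)$ is globally generated, so a general section $\alpha$ vanishes nowhere. It defines a subbundle $L=\mathcal O(-a)\subset F$. The *reduction* of $F$ is

$$F_\alpha=F/L\quad\text{(linear case)},\qquad F_\alpha=L^\perp/L\quad\text{(symplectic case)}. \tag{2.1}$$

In the second case $F_\alpha$ is again symplectic with values in $D$.

**Lemma 8.** *For $a\gg0$ and $\alpha$ nowhere vanishing, $\operatorname{Def}F_\alpha\sim\operatorname{Def}F$ in the linear case, and $\operatorname{Def}^sF_\alpha\sim\operatorname{Def}^sF$ in the symplectic case.*

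*Proof.* Let $\Phi$ be the problem of deforming the pair $L\subset F$, together with the form if there is one. Given a lifting of $F_A$, we can lift the line bundle $L_A$. The inclusion then lifts because $H^1(F(a))=0$. So forgetting $L$ is smooth.

Deformations of the pair, and of $F_\alpha$, are locally trivial. Their tangent and obstruction spaces are therefore $H^1$ and $H^2$ of the respective sheaves of infinitesimal automorphisms, which we call $\mathfrak p$ and $\mathfrak h$. There is an exact sequence

$$0\to F^*(-a)\to\mathfrak p\to\mathfrak h\to0. \tag{2.2}$$

In the linear case the kernel is $\mathcal Hom(F,L)$. In the symplectic case it consists of the endomorphisms

$$x\mapsto\langle x,l\rangle w+\langle x,w\rangle l,\qquad l\in L,\ w\in F,$$

so it is $L\otimes F\otimes D^{-1}\cong F^*(-a)$.

Since $n\ge3$, we have $H^2(F^*(-a))=0$ for $a\gg0$. Thus $H^1(\mathfrak p)\to H^1(\mathfrak h)$ is surjective and $H^2(\mathfrak p)\to H^2(\mathfrak h)$ is injective. By the smoothness criterion, passing from the pair to $F_\alpha$ is smooth as well. ∎

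No stability assumption on $F$ is needed in the following lemma.

**Lemma 9.** *For $a\gg0$ and $\alpha$ general, $F_\alpha$ is a stable vector bundle, in both cases.*

*Proof.* Fix a smooth curve $C\subset X$ of genus at least $2$, cut out by $n-1$ divisors of $|\mathcal O(2m)|$ for some $m$.

A bundle whose restriction to $C$ is stable is itself stable. Indeed, its restriction to a general curve of the same kind is then stable, and a saturated destabilizing subsheaf would restrict to a destabilizing subbundle on such a curve.

For $a\gg0$ the restriction $H^0(F(a))\to H^0(F(a)|_C)$ is onto. Since stability is an open condition, it suffices to find one nowhere vanishing section *on $C$* whose reduction is stable. From now on all bundles are restricted to $C$.

The reductions have rank $s\ge2$. Let $\mathcal B$ be the stack of rank-$s$ bundles with determinant $(\det F)\otimes\mathcal O(a)$ in the linear case, and of rank-$s$ symplectic bundles with values in $D$ in the symplectic case. It is smooth and connected [DS]. The bundles which are stable as vector bundles form a nonempty, hence dense, open substack.

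Nonemptiness is classical in the linear case. In the symplectic case $D$ has even degree on $C$, so after a twist we may take it trivial. The group $\pi_1(C)$ surjects onto a free group of rank two, and the compact symplectic group has a dense subgroup with two generators. The resulting unitary representation is irreducible, and gives a stable bundle by [NS].

It is therefore enough to find $\alpha$ at which the map $\alpha\mapsto F_\alpha\in\mathcal B$ has surjective differential. The map is then smooth, hence open, near $\alpha$, and its image meets the stable locus.

Let $\mathfrak g$ be $\mathfrak{sl}(F)$ or $\mathfrak{sp}(F)$, and let $\mathfrak g'$ be $\mathfrak{sl}(F_\alpha)$ or $\mathfrak{sp}(F_\alpha)$. Let $\mathfrak q\subset\mathfrak g$ be the annihilator of $\alpha$. We have exact sequences

$$0\to\mathfrak q\to\mathfrak g\xrightarrow{\psi\mapsto\psi(\alpha)}F(a)\to0,\qquad 0\to\mathfrak u\to\mathfrak q\to\mathfrak g'\to0. \tag{2.3}$$

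Here $\mathfrak u$ is the nilradical of the stabilizer of $L$ in $\mathfrak g$. Its orthogonal $\mathfrak u^\perp$ for the trace form is this stabilizer. The differential at $\alpha$ is the composite

$$H^0(F(a))\to H^1(\mathfrak q)\to H^1(\mathfrak g').$$

Suppose that $H^1(\mathfrak u)\to H^1(\mathfrak g)$ is onto. Any class in $H^1(\mathfrak g')$ lifts to $H^1(\mathfrak q)$, since $C$ is a curve. We can correct the lift by an element of $H^1(\mathfrak u)$ so that its image in $H^1(\mathfrak g)$ vanishes. It then comes from $H^0(F(a))$, so the differential is surjective.

The cokernel of $H^1(\mathfrak u)\to H^1(\mathfrak g)$ is $H^1(\mathfrak g/\mathfrak u)$, which is dual to $H^0(\mathfrak u^\perp\otimes\omega_C)$. So we only need to choose $\alpha$ such that no nonzero element of

$$U=H^0(\mathfrak g\otimes\omega_C)$$

preserves $L$. The space $U$ is finite-dimensional and does not depend on $a$.

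There are distinct points $x_1,\dots,x_k\in C$ and lines $\ell_i\subset F_{x_i}$ such that no nonzero element of $U$ preserves all the $\ell_i$. To see this, suppose that some $\psi\ne0$ preserves the lines chosen so far. Take a new point where $\psi$ does not vanish. Being traceless, $\psi$ is not a scalar there, so it fails to preserve some line. Adding this line lowers the dimension of the subspace of $U$ preserving all the chosen lines, so the process stops.

For $a\gg0$ there are sections of $F(a)$ with prescribed nonzero values in the $\ell_i$. A general one vanishes nowhere, since $F(a)(-\sum x_i)$ is globally generated of rank at least $2$. This is the required $\alpha$. ∎

**Main Theorem I.** *Let $X$ be a smooth complex polarized projective variety of dimension $n\ge4$, and let $r\ge n$. Then $\mathcal M_X(r)$ satisfies Murphy's law.*

*Proof.* Fix a singularity type. Proposition 6 realizes it as $\operatorname{Def}K$ for a coherent sheaf $K$. Lemma 7 replaces $K$ by a vector bundle of rank greater than $r$.

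Apply the linear reduction (2.1) repeatedly, each time with $a$ large and $\alpha$ general, until the rank is $r$. This is possible because every bundle to be reduced has rank greater than $n$. The type is unchanged by Lemma 8, and the last bundle is stable by Lemma 9. ∎

**Corollary.** *For $r\ge n\ge4$, the singularity types on $\mathcal M_{\mathbb P^n}(r)$ are exactly those of the schemes of finite type over $\overline{\mathbb Q}$.*

## § 3

In odd dimension the symplectic reduction reaches rank $n-1$. To use it we must introduce a symplectic form, and then show that forgetting the form at the end does not change the type. Fix a line bundle $D$ on $X$.

**Lemma 10.** *Let $F$ be a vector bundle, and give $N=F(t)\oplus(F^*(-t)\otimes D)$ its natural $D$-valued symplectic form. Then $\operatorname{Def}^sN\sim\operatorname{Def}F$ for $t\gg0$.*

*Proof.* The construction of $N$ defines a morphism $\operatorname{Def}F\to\operatorname{Def}^sN$. On tangent and obstruction spaces it is induced by the inclusion of the first summand in

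$$\mathfrak{sp}(N)=\mathcal End\,F\ \oplus\ \big(S^2F\otimes D^{-1}\big)(2t)\ \oplus\ \big(S^2F^*\otimes D\big)(-2t).$$

The other two summands have $H^1=0$ for $t\gg0$, so the smoothness criterion applies. ∎

**Lemma 11.** *Let $n$ be odd, let $F$ be a $D$-valued symplectic bundle of rank $n+1$, and let $E=F_\alpha$ be a symplectic reduction with $a\gg0$. Then $\operatorname{Def}E\sim\operatorname{Def}^sE$.*

*Proof.* The form gives decompositions

$$\mathcal End\,E=\mathfrak{sp}(E)\oplus(\Lambda^2E\otimes D^{-1}),\qquad\Lambda^2E\otimes D^{-1}=\mathcal O_X\oplus E_0.$$

Consider the morphism $\operatorname{Def}^sE\times\operatorname{Def}\mathcal O_X\to\operatorname{Def}E$ given by tensor product. By the smoothness criterion it is smooth as soon as $H^1(E_0)=0$. For $n=3$ we have $E_0=0$. For $n\ge5$ it suffices to prove

$$h^1(\Lambda^2E\otimes D^{-1})\le h^1(\mathcal O_X). \tag{3.1}$$

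The bundle $W=L^\perp$ has rank $n$ and sits in exact sequences

$$0\to W\to F\to D(a)\to0,\qquad0\to\mathcal O(-a)\to W\to E\to0. \tag{3.2}$$

Put $W_k=\Lambda^{k+1}W\otimes D^{-k}\otimes\mathcal O(-(k-1)a)$. The exterior powers of the first sequence give

$$0\to W_{k+1}\to\Lambda^{k+2}F\otimes D^{-k-1}\otimes\mathcal O(-ka)\to W_k\to0.$$

For $1\le k\le n-1$ and $a\gg0$, the middle term has $H^k=0$. Hence $H^k(W_k)$ injects into $H^{k+1}(W_{k+1})$. Since $W$ has rank $n$, we have $W_n=0$. Therefore

$$H^1(\Lambda^2W\otimes D^{-1})=H^1(W_1)=0.$$

The sequence $0\to E(-a)\to\Lambda^2W\to\Lambda^2E\to0$ now gives

$$h^1(\Lambda^2E\otimes D^{-1})\le h^2(E\otimes D^{-1}(-a)).$$

Finally, twist (3.2) by $D^{-1}(-a)$. As $n\ge5$, both $H^3(D^{-1}(-2a))$ and $H^2(F\otimes D^{-1}(-a))$ vanish for $a\gg0$. We obtain

$$h^2(E\otimes D^{-1}(-a))\le h^2(W\otimes D^{-1}(-a))\le h^1(\mathcal O_X),$$

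and (3.1) follows. ∎

**Proposition 12.** *Let $n\ge3$ be odd. For every coherent sheaf $B$ on $X$ there is a stable vector bundle $E$ of rank $n-1$, carrying a $D$-valued symplectic form, such that $\operatorname{Def}E\sim\operatorname{Def}B$.*

*Proof.* Lemmas 7 and 10 give a symplectic bundle $N$ of rank at least $n+1$ with $\operatorname{Def}^sN\sim\operatorname{Def}B$. Apply the symplectic reduction repeatedly, each time with $a$ large and $\alpha$ general, until we reach a bundle $E$ of rank $n-1$.

By Lemma 8, $\operatorname{Def}^sE\sim\operatorname{Def}^sN$. The last reduction starts from rank $n+1$, so $\operatorname{Def}E\sim\operatorname{Def}^sE$ by Lemma 11. The bundle $E$ is stable by Lemma 9. ∎

**Main Theorem II.** *Let $X$ be a smooth complex polarized projective variety of odd dimension $n\ge5$. Then $\mathcal M_X(n-1)$ satisfies Murphy's law. Every singularity type defined over $\overline{\mathbb Q}$ occurs at a bundle carrying an $\mathcal O_X$-valued symplectic form.*

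*Proof.* Apply Proposition 12, with $D=\mathcal O_X$, to the sheaf $K$ of Proposition 6. ∎

**Corollary.** *The moduli spaces of stable rank-$4$ bundles on $\mathbb P^5$ with $c_1=c_3=0$ satisfy Murphy's law.*

Proposition 12 also applies to $\mathbb P^3$, with $D=\mathcal O$ or $D=\mathcal O(-1)$. For the spaces $\mathcal M_{\mathbb P^3}(c_1,c_2)$ of stable rank-$2$ bundles studied in [AO2], it gives the following.

**Corollary.** *Let $B$ be any coherent sheaf on $\mathbb P^3$, and let $c_1\in\{0,-1\}$. The type of $\operatorname{Def}B$ occurs on $\mathcal M_{\mathbb P^3}(c_1,c_2)$ for some $c_2$.*

For example, every singularity of a Hilbert scheme of points of $\mathbb P^3$ occurs on these spaces. To see this, apply Lemma 1(i) to $0\to\mathcal I_Z\to\mathcal O\to\mathcal O_Z\to0$, using $\operatorname{Ext}^2(\mathcal O_Z,\mathcal O)=0$.

We end by showing that neither Main Theorem extends to all threefolds. Let $X$ be a smooth quintic in $\mathbb P^4$. By [JS, Theorem 5.4], the germ of $\mathcal M_X(r)$ at $[E]$ is the critical scheme of a function $f$ on $\operatorname{Ext}^1(E,E)$ with $f(0)=0$.

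Suppose that this germ had the type of $\mathbb C[x,y]/(x,y)^2$. After adding variables and changing coordinates, the partial derivatives of $f\in\mathbb C[[x,y,t_1,\dots,t_m]]$ would generate $(x,y)^2$. This forces $f\in(x,y)^3$, and so $\partial f/\partial t_i\in(x,y)^3$. By Nakayama's lemma, $(x,y)^2$ would then be generated by the two elements $\partial f/\partial x$ and $\partial f/\partial y$, which is impossible. Hence Murphy's law fails on the quintic in every rank.
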